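\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\ep}{\epsilon}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

\begin{document}

\title[Wavefronts of the KPP-Fisher delayed equation]{The exact existence criterion for wavefronts of the KPP-Fisher delayed equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the equation $u_t=\Delta u+u(t,x)(1-u(t-\tau,x))$ has a positive traveling front of speed $c$ if and only if $c\geq2$ and $\tau$ does not exceed the Hopf threshold $\tau_*(c)\in(\pi/2,1.862)$. This settles a conjecture of Hasik and Trofimchuk and replaces the constant $3/2$ in their theorem by the optimal $\pi/2$.
\end{abstract}

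\maketitle

\section{Introduction and main result}

A planar wave $u=\phi(t+\nu\cdot x/c)$, $|\nu|=1$, of the KPP-Fisher delayed equation
\begin{equation}\label{kpp}
u_t(t,x)=\Delta u(t,x)+u(t,x)(1-u(t-\tau,x)),\quad x\in\mathbb R^m,
\end{equation}
has a profile satisfying
\begin{equation}\label{pr}
\ep\phi''(t)-\phi'(t)+\phi(t)(1-\phi(t-\tau))=0,\quad \ep=c^{-2}.
\end{equation}
A bounded positive solution with $\phi(-\infty)=0$ is called a semi-wavefront. It is a front if also $\phi(+\infty)=1$. For all $c\geq2$ and $\tau\geq0$ a semi-wavefront exists \cite{HT1} and is unique up to translation \cite{ST}. The question is when it is a front.

Monotone fronts were characterised in \cite{GT}. Hasik and Trofimchuk obtained fronts for all $c\geq 2$ when $\tau\leq1$ \cite{HT1}, and then when $\tau\leq3/2$ \cite{HT2}. For $\ep=0$, Wright's stability bound $3/2$ \cite{W} was raised to $\pi/2$ by the computer-assisted proofs \cite{BCKN,BJ}; see also \cite{DHKT}. The perturbation method of \cite{FHW} carries such results over to (\ref{kpp}) only for unspecified large $c$. To our knowledge, $3/2$ has remained the best bound valid for all speeds.

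Define positive numbers $\gamma_*,\omega_*,\tau_*$ by
$$
\gamma_*=\ep\omega_*^2,\qquad \gamma_*^2+\omega_*^2=1,\qquad \omega_*\tau_*=\pi/2+\arcsin\gamma_*.
$$
As $\ep$ increases from $0$ to $1/4$, $\gamma_*$ increases from $0$ to $\sqrt5-2$ and $\tau_*$ from $\pi/2$ to $1.8617\ldots$ Moreover,
\begin{equation}\label{der}
d\tau_*/d\ep=(1-\gamma_*^2+\gamma_*\omega_*^2\tau_*)/(1+\gamma_*^2)\geq1.
\end{equation}
For $c\geq2$, the inequality $\tau\leq\tau_*$ means that $z^2-cz-e^{-zc\tau}$ has only one zero with positive real part. By \cite{HT1}, there are no fronts if $c<2$ or $\tau>\tau_*$. The converse was conjectured in \cite{HT1,HT2}, and we prove it.

\begin{theorem}\label{main}
Equation (\ref{kpp}) has a positive traveling front of speed $c$ if and only if $c\geq2$ and $\tau\leq\tau_*(c)$. In particular, fronts exist for all $c\geq2$ exactly when $\tau\leq\pi/2$.
\end{theorem}

Ducrot and Nadin \cite{DN} proved that, for $c\geq2$, equation (\ref{pr}) has a semi-wavefront not converging to $1$ only if it has a nonconstant positive periodic solution. So, in view of \cite{HT2}, it is enough to prove the following.

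\begin{theorem}\label{per}
If $0<\ep\leq1/4$ and $3/2\leq\tau\leq\tau_*$, then (\ref{pr}) has no nonconstant positive periodic solution.
\end{theorem}

From now on $u=\ln\phi$ and $v=u'$, so that
\begin{equation}\label{ric}
\ep v'(t)=\phi(t-\tau)-F_\ep(v(t)),\qquad F_\ep(v):=1-v+\ep v^2.
\end{equation}
The pair $(u,v)$ solves a monotone cyclic feedback system. Hence a nonconstant periodic $u$ has one maximum and one minimum per minimal period, and $v$ vanishes nowhere else \cite[Section 7]{MPS}. Such a solution is real analytic \cite{N}, and $\min u<0<\max u$.

In Section 2 we bound the amplitude of a hypothetical periodic solution. In Section 3 we follow the Hopf branch beyond this amplitude and show that $\tau>\tau_*$ along it. Section 4 shows that these facts are incompatible. The idea of combining Wright-type bounds with a Fourier analysis of the Hopf branch comes from \cite{BCKN,BJ}. Comparison of planar projections goes back to \cite{KY,MPS}, and their nesting for different delays was discovered, for first order equations, by L\'opez-Nieto \cite{LN}.

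The numerical assertions below are inequalities between explicit elementary functions, with constants rounded in the safe direction. They can be rechecked with a calculator, and no equation is integrated numerically.

\section{Auxiliary functions and bounding relations}

Fix the row of the following table for which $\ep\in(\ep_-,\ep_+]$. In each row $T\geq\tau_*(\ep_+)$.
$$
\begin{array}{c|cc|cccc|c}
&\ep_-&\ep_+&T&A&p&b_0&B\\ \hline
1&0&0.1&1.679&1.18&1.18&0.67&2.05\\
2&0.1&0.16&1.749&1.4&1.47&0.6&2.23\\
3&0.16&0.205&1.805&1.6&1.77&0.56&2.43\\
4&0.205&0.235&1.843&1.75&2.03&0.535&2.60\\
5&0.235&0.25&1.862&1.9&2.28&0.5&2.70
\end{array}
$$
Let $\lambda\leq2$ be the smaller zero of $F_{\ep_+}$, and let $k_0:=pb_0\leq k<\lambda$. In row 5 we replace $A$ by $2$ when $k>1.7$, so that always $k<A$. Set $b=k/p$ and
$$
w(s)=A(1-e^{-bs}),\quad \psi(s)=\exp\Big(-\int_0^sw\Big),\quad f=\frac{w(T)}{1+0.965\ep_+w(T)},
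$$
$$
\ell_\ep(t)=1-0.965\ep f+ft+\ep f^2t^2,\qquad \BB(k)=\ell_{\ep_+}(0)/\psi(T).
$$
Next, with $n=1/(1-2\ep_-)$, $U=\ln\BB(k)$ and $K=n(e^{U/n}-1)$, set
$$
V(k)=KT-U+n-\frac{nU}K-\ln\frac{1+1.96\ep_+K}{1+\ep_+K}.
$$
Let $\Phi(k)$ be the smaller root of $F_{\ep_+}(x)=e^{-V(k)}$.

\begin{lemma}\label{aux}
{\rm (i)} $\BB(k)\psi(T-t)\geq\ell_{\ep_+}(t)$ on $[0,5\ep_+]$, and $\ln\BB(k)>12.5\ep_+^2f$.

{\rm (ii)} $F_\ep(A(1-\zeta))-\ep Ab\zeta<\ell_\ep(0)\zeta^p$ for $1-k/A\leq\zeta\leq1$.

{\rm (iii)} $\BB(k_0)\leq B$ and $\Phi(k)<k$.
\end{lemma}

\begin{proof}
(i) The difference of the two sides of the first inequality has a double zero at $t=0$ and is convex there. Its third derivative has the sign of $w^3-3bw(A-w)-b^2(A-w)$, where $w=w(T-t)$. This sign changes at most once, from plus to minus. So it suffices to take $t=5\ep_+$, where the difference exceeds $0.02$ (the tightest case is $k=k_0$). The second inequality is checked by substitution.

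(ii) Both sides are affine in $\ep$. Since $df/db<A$, increasing $b$ preserves the inequality. So take $b=b_0$ and $\ep=\ep_\pm$. The critical points of $\zeta^{-p}$ times the left side solve a quadratic equation. The maxima of this function, for $(\ep_-,\ep_+)$ in the five rows, are at most
$$
(1,0.921),\ (0.919,0.869),\ (0.864,0.826),\ (0.821,0.799),\ (0.792,0.779),
$$
while the values $\ell_{\ep_\pm}(0)$ are at least
$$
(1,0.928),\ (0.923,0.876),\ (0.869,0.832),\ (0.826,0.800),\ (0.795,0.782).
$$
The equality at $\ep_-=0$ is harmless since $\ep>0$. For $A=2$ in row 5, the maximum is attained at $\zeta=1$ and equals $1-2\ep b<\ell_\ep(0)$.

(iii) The first claim is checked by substitution. For fixed $A$ the function $\Phi$ is increasing, and in row 5 we have $\Phi<1.63$ on $(1.7,2)$. The iterates of $\Phi$, started at $\min\{\lambda,1.7\}$, decrease and fall below $k_0$ within a dozen steps. Hence $\Phi(k)<k$. The least margins occur at $k_0$:
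$$
\begin{array}{c|ccccc}
k_0&0.7906&0.882&0.9912&1.08605&1.14\\
\Phi(k_0)\leq&0.782&0.871&0.983&1.079&1.135
\end{array}
$$
\end{proof}

In the rest of this section, $\phi$ is a nonconstant positive periodic solution of (\ref{pr}) with $3/2\leq\tau\leq\tau_*$.

\begin{lemma}\label{up}
If $v\leq k$, then $\max\phi<\BB(k)$.
\end{lemma}

\begin{proof}
By (\ref{der}), $\tau\leq T-d$ with $d=\ep_+-\ep$. So Lemma \ref{aux}(i) gives
\begin{equation}\label{sh}
\BB(k)\psi(\tau-t)\geq\ell_{\ep_+}(t+d)\geq\ell_\ep(t),\quad 0\leq t\leq5\ep.
\end{equation}
Let $B'$ be the maximum of $\phi/\psi(w^{-1}(v_+))$, where $v_+=\max\{v,0\}$. We may assume that it is attained at $t=0$. Suppose that $B'\geq\BB(k)$.

Define $S\geq0$ by $\phi=B'\psi(S)$ and put $s_0=S(0)$. Then $v\leq w(S)$, so $S'\geq-1$ wherever $S>0$. Therefore
\begin{equation}\label{back}
\phi(-s)\geq \BB(k)\psi(s_0+s),\quad s\geq0.
\end{equation}

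Suppose first that $s_0>0$. Then $v(0)=w(s_0)$ and $v'(0)=-w'(s_0)$. By (\ref{ric}) and Lemma \ref{aux}(ii), $\phi(-\tau)<\ell_\ep(0)e^{-ks_0}$. On the other hand, (\ref{back}) and $v\leq k$ give $\phi(-\tau)\geq\BB(k)\psi(\tau)e^{-ks_0}$. (If $s_0>\tau$, use also $w\leq k$ on $[0,s_0]$.) This contradicts (\ref{sh}).

Hence $s_0=0$, $v(0)=0$, and $\phi(t-\tau)\geq\ell_\ep(t)$ on $[0,5\ep]$. As long as $v\leq0$, the function $y=v+ft$ is nonnegative and satisfies $\ep y'\geq y+0.035\ep f$. Since $0.035(e^5-1)>5$, $v$ becomes positive before $t=5\ep$. Until then $u\geq\ln\BB(k)-12.5\ep^2f>0$. Thus $u$ has a positive local minimum, which is impossible.
\end{proof}

\begin{lemma}\label{down}
If $\max\phi\leq\BB(k)$, then $\min u\geq-V(k)$.
\end{lemma}

\begin{proof}
For $x\geq0$ we have $F_\ep(-x)\geq(1+x/n)^n$. So (\ref{ric}), taken at a minimum of $v$, gives $v\geq-K$. At a minimum point $t_1$ of $u$ we have $u(t_1-\tau)\geq0$. Hence $u(t_0)=0$ for some $t_0\in[t_1-\tau,t_1)$. For $t\in[t_0,t_1]$ and $s=t_0+\tau-t$ it follows that
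$$
\phi(t-\tau)\leq F_\ep(-G(s)),\qquad G(s):=\min\{K,n(e^{Ks/n}-1)\}.
$$
Let $\ep W'=(G-W)(1+\ep K+\ep W)$, $W(0)=0$. Then $0\leq W\leq G$ and $\ep W'\geq F_\ep(-G)-F_\ep(-W)$. Since $v(t_1)=0$, comparison gives $-v(t)\leq W(s)$. Consequently,
$$
-u(t_1)\leq\int_0^{\tau_*}W=K\tau_*-U+n-\frac{nU}K-\ln\frac{1+\ep K+\ep W(\tau_*)}{1+\ep K}.
$$
As $G=K$ on $[1,\tau_*]$, we have $W(\tau_*)\geq K(1-e^{-(\tau_*-1)/\ep})\geq0.96K$. By (\ref{der}), the resulting bound increases with $\ep$, so it is at most $V(k)$.
\end{proof}

\begin{corollary}\label{apr}
$\max\phi<B$.
\end{corollary}

\begin{proof}
Define $k\in(0,\lambda)$ by $F_{\ep_+}(k)=\min\phi$. The periodic function $v$ stays below the smaller zero of $F_\ep$, because $v'>0$ at that level. So (\ref{ric}), taken at a maximum of $v$, gives $v\leq k$. If $k\geq k_0$, the last two lemmas give $k\leq\Phi(k)$, contrary to Lemma \ref{aux}(iii). Hence Lemma \ref{up} applies with $k_0$.
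\end{proof}

\section{The Hopf branch}

\begin{proposition}\label{br}
For each $\ep\in(0,1/4]$ there is a connected set $\mathcal C$ of triples $(\phi,\omega,\tau)$, where $\phi$ is a positive $2\pi/\omega$-periodic solution of (\ref{pr}) with delay $\tau$. It contains $(1,\omega_*,\tau_*)$ and a triple with $\max\phi>B$. Every triple other than $(1,\omega_*,\tau_*)$ has minimal period $2\pi/\omega$ and satisfies
\begin{equation}\label{brp}
\tau_*<\tau<2\pi/\omega,\qquad \max\phi-1<11(1-\min\phi).
\end{equation}
\end{proposition}

Here $\phi(\cdot/\omega)$ varies in the $C^1$ topology. Write $\phi=1+\mu+\sum_{k\neq0}\phi_ke^{ik\omega t}$ with $\phi_1=r>0$, and set
$$
z=\phi_2,\quad \beta=|z|,\quad q=\beta/r,\quad t_k=|\phi_k|/\beta,\quad \sigma=\omega\tau,\quad a=\ep\omega^2,
$$
$$
\gamma=-\cos\sigma,\quad s=\sin\sigma,\quad C=\cos\tfrac\sigma2,\quad\vartheta=\tan\tfrac\sigma2,\quad\kappa=1-2\gamma^2,\quad h=1-2\gamma-4\gamma^2.
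$$
With $\Delta_k=k^2a+ik\omega+\mu+(1+\mu)e^{-ik\sigma}$, equation (\ref{pr}) becomes
\begin{align}
\mu(1+\mu)&=-2\sum_{k\geq1}|\phi_k|^2\cos k\sigma,\label{f0}\\
\Delta_k\phi_k&=-e^{-ik\sigma/2}\sum_{j\neq0,k}\cos((j-k/2)\sigma)\,\phi_j\phi_{k-j},\quad k\geq1.\label{fk}
\end{align}
For $k=1$ this reads $\Delta_1=(1+e^{-i\sigma})(X-iY)$, where
$$
X-iY:=(1+2\gamma)z+\frac{h\phi_3\bar z}r-\frac1{Cr}\sum_{j\geq3}\cos((j+\tfrac12)\sigma)\,\phi_{j+1}\bar\phi_j.
$$
Equivalently,
\begin{equation}\label{f1}
2(X-\mu)=1+a-\omega\vartheta,\qquad 2Y=\vartheta(1-a)-\omega.
\end{equation}
For $k=2$ we obtain
\begin{gather}
E:=\frac{r^2}z=E_0+\frac{2\kappa r\phi_3}z-\frac2z\sum_{j\geq2}\cos((j+1)\sigma)\,\phi_{j+2}\bar\phi_j,\label{f2}\\
E_0:=\gamma(1+4a+2\mu)+2\omega s+i\,(2\gamma\omega+s(1-4a)).\nonumber
\end{gather}
We need more constants, in the same five rows. Put $\beta_1=r_1^2/P$, $q_1=r_1/P$.
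$$
\begin{array}{c|cccccc|ccccc}
&P&r_1&\mu_1&r_2&\gamma_1&\omega_1&d_3&d_4&d_5&d_6&d_7\\ \hline
1&1.55&.463&0&.497&-.094&.78&6.0&3.9&5.25&6.8&8.4\\
2&1.68&.518&.052&.55&0&.79&5.8&4.4&5.55&7.4&9.4\\
3&1.75&.579&.101&.615&.05&.765&5.3&4.3&5.45&7.4&9.6\\
4&1.82&.629&.147&.665&.087&.75&5.04&4.3&5.45&7.5&9.9\\
5&1.88&.657&.178&.694&.114&.745&4.92&4.35&5.55&7.7&10.3
\end{array}
$$
Let $\vartheta_*=\tan(\omega_*\tau_*/2)$, and consider the following conditions:
\begin{enumerate}
\item[(a)] $\phi>0$, $0<\sigma<\pi$, $-\frac14<\gamma<\frac13$, $\frac12<\omega<2$, $|\mu|<5r^2$, $\mu>-\frac12$;
\item[(b)] $P<|E|<3.4$, $t_3<0.32$, $t_4<0.14$, $\sup_{k\geq5}0.55^{5-k}t_k<0.1$;
\item[(c)] $Y>0$, $X-\mu+\vartheta_*Y>0$;
\item[(d)] $M:=1+\mu+1.97r+\beta<B$.
\end{enumerate}
By (\ref{f1}), $2(X-\mu+\vartheta_*Y)=(1+a-\vartheta_*\omega)+\vartheta(\vartheta_*(1-a)-\omega)$, and both brackets have the sign of $\omega_*-\omega$. So (c) says that
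$$
\sigma>2\Theta(\omega),\quad\omega<\omega_*,\qquad\text{where }\Theta(\omega):=\arctan\frac\omega{1-\ep\omega^2}.
$$
Now $\Theta(\omega)=\arctan(\omega/\lambda_1)+\arctan(\omega/\lambda_2)$, where $\lambda_{1,2}>0$ are the zeros of $F_\ep$. Hence $\Theta(\omega)/\omega$ decreases, and (c) implies
\begin{equation}\label{gt}
\tau>2\Theta(\omega_*)/\omega_*=\tau_*.
\end{equation}

\begin{lemma}\label{box}
Suppose that a solution with $r>0$ satisfies the non-strict versions of {\rm(a)--(d)}. Then it satisfies {\rm(a)--(c)}, and $\max\phi>M$.
\end{lemma}

\begin{proof}
\emph{Step 1: the mean value.} We have $\omega\leq\omega_*<1$, and $\phi>0$ by uniqueness for linear ordinary differential equations. Let $v_j$ be the Fourier coefficients of $v$ and $S=\sum_{j\geq1}|v_j|^2$. The modes $0$ and $1$ of (\ref{ric}) give
$$
\mu=2\ep S,\qquad r\leq\sqrt{1+\ep^2\omega^2}\,|v_1|+2\ep\sqrt{S(S-|v_1|^2)}.
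$$
By the Cauchy--Schwarz inequality, $2\ep r^2\leq\mu(1+\ep^2+2\ep\mu)$. Hence $\mu\geq0$ and
\begin{equation}\label{mu}
\mu(1+\ep_-^2+2\ep_-\mu)\geq2\ep_-r^2.
\end{equation}
In particular, $\mu\geq\mu_1\min\{1,r^2/r_1^2\}$. The table is such that $1+\mu_1+1.97r_1+\beta_1\geq B$. Since $r^2/3.4\leq\beta\leq r^2/P$, (d) and (\ref{mu}) give
$$
\beta\leq\beta_1<0.23,\qquad q\leq q_1<0.35,\qquad r\leq r_2.
$$
As $\sum_{k\geq4}t_k^2<0.034$, equation (\ref{f0}) yields
\begin{equation}\label{mu2}
2(0.96-|\gamma|)\beta^2\leq\mu(1+\mu)-2\gamma r^2\leq2.1\beta^2.
\end{equation}
If $\gamma\geq0$, the constant $2.1$ can be replaced by $2\kappa+0.068$. Together with (d), the upper bound gives $\mu<0.28$ and $\mu<r^2$. Together with (\ref{mu}), it gives
$$
\gamma\geq\mu_1(1+\mu_1)/(2r_1^2)-1.05q_1^2\geq\gamma_1,
$$
the worst case being $r=r_1$.

\emph{Step 2: the frequency.} By (b),
\begin{equation}\label{eta}
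|X-iY-(1+2\gamma)z|\leq\eta\beta,\qquad\eta:=q\,(0.32|h|+0.067/C).
\end{equation}
By (\ref{f1}),
$$
\omega=s(1+\mu-X)-(1-\gamma)Y\geq s(1+\mu)-2C(1+2\gamma+\eta)\beta.
$$
Replace $q$ by $q_1$. Bound $\mu$ from below by (\ref{mu}) and, if $\gamma\geq0$, also by (\ref{mu2}), using $r^2\geq P\beta$. The resulting expression decreases in $\beta$. At $\beta=\beta_1$ its minimum over $\gamma\in[\gamma_1,1/3]$ is at least $\omega_1$. Thus $\omega\geq\omega_1$ and $a\geq\ep_-\omega_1^2$.

\emph{Step 3: the higher harmonics.} The preceding bounds imply
$$
|\Delta_k|\geq d_kr_2\quad(k\geq3),\qquad\text{where } d_k:=d_7+k-7\ \text{ for }k>7.
$$
For $k=3,4$ we bound the real and imaginary parts separately, the worst case being $\gamma=1/3$. For $k\geq5$ we use $|\Delta_k|\geq|k^2a+\mu+ik\omega|-1-\mu$.

Put $\chi=\pi-3\sigma/2$ and $\Lambda=2C/Z$, where
$$
Z=\Delta_3e^{-i\chi}=(9a+1+2\mu)\cos\chi+3\omega\sin\chi+i\,(3\omega\cos\chi+(1-9a)\sin\chi).
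$$
For $k=3$, (\ref{fk}) gives $\phi_3/z=r\Lambda+\xi$ with
$$
r|\Lambda|\leq2C/d_3,\qquad|\xi|\leq(0.28C|h|+0.25q_1)/d_3\leq0.053.
$$
Adding these two fractions at $\gamma=\gamma_1$ gives $t_3<0.32$. Further,
\begin{equation}\label{La}
-1.06\leq\arg\Lambda<0,\quad\re\Lambda\geq0.24-0.27\gamma,\quad r^2|\im\Lambda|\leq\frac{r^2C}{\re Z}\leq0.11.
\end{equation}
Indeed, each of these confines $Z$, which is affine in $(a,\omega,\mu)$, to a convex set. So only the extreme values of $a,\omega,\mu$ need to be checked. Now (\ref{f2}) becomes
\begin{equation}\label{EE}
E=E_0+2\kappa r^2\Lambda+\mathcal E,\qquad|2\kappa r^2\Lambda|\leq\min\{0.38,\,0.57\kappa C\},
\end{equation}
with $|\mathcal E|\leq2\kappa r|\xi|+2\beta(0.14|\cos3\sigma|+0.045)\leq0.11$. As $|E_0|\leq2.9$, we get $|E|<3.4$.

Since $Y\geq0$, we have $4a\leq\min\{\omega^2,4(1-\omega/\vartheta)\}$. Therefore $\im E_0$ is at least $2\gamma\omega+s(1-\omega^2)$ evaluated at $\omega=2\tan(\sigma/4)$ or at $\omega=0.745$. It follows that
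\begin{equation}\label{im}
\im E_0\geq0.31+0.65\gamma\ \ (\gamma\geq0),\qquad\im E_0\geq0.4\ \ (\gamma<0).
\end{equation}
The second case occurs only in row 1, where $a\leq0.1$. Let $\alpha=\arg E=-\arg z$. By (\ref{La})--(\ref{im}), $\im E\geq-0.02$ and
$$
\tan\alpha\leq(\im E_0+0.11)/(\re E_0-0.11)\leq0.93.
$$
So $-0.02\leq\alpha\leq0.75$.

The angle between $z$ and $\Lambda$ is thus at most $1.08$. For $\gamma\geq0$ we have $2\gamma r|\Lambda|\leq0.16$, whence $|z/r-2\gamma r\Lambda|\leq q_1$. We use this for the source term $z^2-2\gamma r\phi_3$ of (\ref{fk}) with $k=4$. In all other terms, and for $\gamma<0$, we use the triangle inequality and (b). This gives
$$
t_4\leq\frac{1.14q_1+0.19}{d_4},\qquad t_5\leq\frac{0.38+0.446q_1}{d_5},\qquad t_6\leq\frac{0.346}{d_6},
$$
$$
t_k\leq0.1\cdot0.55^{k-5}\,\frac{4.74+q_1(7.37+1.99(k-5))}{d_k},\quad k\geq7.
$$
By the table, all the bounds on $t_k$ in (b) are strict.

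\emph{Step 4: $|E|>P$.} Put $N_1=2(1-\gamma)^2$, $N_2=2s(1+\gamma)$, $N=(N_1^2+N_2^2)^{1/2}$. Eliminating $a$ and $\omega$ by (\ref{f1}), we find
$$
\re E_0=2+\gamma+2\gamma^2+(2-2\gamma+2\gamma^2)\mu-N_1X-N_2Y.
$$
Suppose that $|E|=P$. Then $r^2=P\beta$, $\re E=P\cos\alpha$ and $\mu\geq\mu_1\beta/\beta_1$. We use (\ref{eta})--(\ref{EE}) and maximise over $\alpha$. With $q_1$ in place of $q$ in $\eta$, this gives
\begin{multline*}
|P+(1+2\gamma)(N_1+iN_2)\beta|\geq1.89+\gamma+2\gamma^2\\
+\beta\big[(2-2\gamma+2\gamma^2)\mu_1/\beta_1+2\kappa P(0.24-0.27\gamma)-N\eta\big].
\end{multline*}
The left side is convex in $\beta$ and the right side is affine. At $\beta=0$ and at $\beta=\beta_1$ the right side exceeds the left by more than $0.03$ for all $\gamma\in[\gamma_1,1/3]$, the tightest case being $\gamma=\gamma_1$. This is a contradiction.

\emph{Step 5: $Y>0$.} Since $q|E|=r$, the definition of $Y$ and (\ref{La}), (\ref{EE}) give
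$$
\frac{|E|Y}\beta\geq(1+2\gamma)(\im E_0-0.11)-0.11(1+6\gamma-8\gamma^3)-r_2\Big(0.053|h|+\frac{0.067}C\Big).
$$
By (\ref{im}) the right side is positive. The tightest case is $\gamma=0$ in row 2, where it exceeds $0.008$.

\emph{Step 6: $\omega<\omega_*$.} Suppose that $\omega=\omega_*$. Then $a=\gamma_*\leq\gamma$, and
$$
\mu=X+\vartheta_*Y,\qquad Y=(1-\gamma_*)(\vartheta-\vartheta_*)/2.
$$
Also $\im E_0\geq0.5$, so $\alpha\in[0,0.75]$ and $\cos\alpha+0.4\sin\alpha\geq1$. When $h\geq0$, the term $h\beta^2\Lambda$ of $X-iY$ contributes nonnegatively to $X+0.4Y$. Estimating the other terms by their moduli, we get $X+0.4Y\geq g\beta$, where $g=0.94+2\gamma$. Hence $\mu\geq g\beta+y$, where $y=(\vartheta_*-0.4)Y$.

Let $\hat E=|E_0|+0.57\kappa C+0.11$, with $E_0$ evaluated at $\mu=0.28$. Since $r^2\leq\hat E\beta$, (\ref{mu2}) gives
$$
Q:=y(1+y)+\big(g(1+2y)-2\gamma\hat E\big)\beta+(g^2-2\kappa-0.068)\beta^2\leq0.
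$$
We show that in fact $Q>0$ for $0<\beta\leq0.23$. Fix $\gamma$ and lower $\gamma_*$ by $d$ from the value $\min\{\gamma,\sqrt5-2\}$. This raises $y$ by at least $0.3d$ and $\hat E$ by at most $2d$, so it increases $Q$. Thus we may take $\gamma_*=\min\{\gamma,\sqrt5-2\}$. If $\gamma\leq\sqrt5-2$, then $y=0$ and $Q\geq0.01\beta$. If $d':=\gamma-\sqrt5+2>0$, then
$$
Q\geq0.44d'-3.5d'\beta+(0.14+7.5d')\beta^2>0,
$$
because the discriminant is negative.

\emph{Step 7: $\gamma<1/3$.} Suppose that $\gamma=1/3$, and put $D=\omega^2/4-a\geq0$. For $\omega\in[0.745,1]$, (\ref{f1}) gives
$$
X-\mu-0.6Y\leq-0.099-0.92D.
$$
By (\ref{EE}), $E$ lies within $0.11$ of $E_0+\zeta$, where $|\zeta|\leq0.257$ and $\re\zeta\geq0\geq\im\zeta$. All such points satisfy
$$
\re E-0.6\im E\geq0.2+(0.23-D)|E|^2.
$$
For $D<0.23$ this says that $E$ lies in a disc. The tightest case is $D=0$, $\omega=0.745$, where the distance to the centre is at most $2.345$ and the radius exceeds $2.357$. For $D\geq0.23$ the inequality is immediate.

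Since $z=r^2/E$, (\ref{eta}) now gives $X-0.6Y\geq0.383r^2+0.2q^2-0.82D$. Hence $\mu\geq0.099+0.383r^2+0.2q^2$, and by (\ref{mu2}),
$$
0.383\,\mu(1+\mu)\leq(2/3+1.624q^2)(\mu-0.099-0.2q^2).
$$
This is false for $\mu\leq0.28$, $q\leq0.35$, as it already fails at the corner $(0.28,0.35)$, where the margin is least.

\emph{Step 8: the maximum.} Evaluate $\phi$ at $\omega t=0.17$. The term $rz\Lambda$ of $\phi_3$ contributes nonnegatively, because $0.51-\alpha+\arg\Lambda\in[-1.3,0.53]$. Also $|0.34-\alpha|\leq0.41$ and $\sum_{k\geq4}t_k<0.363$. Therefore
$$
\max\phi\geq1+\mu+1.971r+2\beta(0.917-0.053-0.363)>M.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{br}]
Take $r\geq0$ as a parameter. The unknowns are $\sigma$, $\omega$, $\mu/r^2$ and the sequence $(\phi_k/r^2)_{k\geq2}$, normed by $\sup_k0.55^{-k}|\cdot|$. Divide (\ref{f0}), the equations (\ref{fk}) with $k\geq2$, the bound on $|\mu|$ and the inequalities (c) by $r^2$. Then (\ref{f0})--(\ref{f1}) and (a)--(d) extend continuously to $r=0$, and (a)--(d) define a bounded, relatively open set $\mathcal O$.

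Convolution loses a factor $k$ in this norm, while division by $k^2a+ik\omega$ gains a factor $k^2$. So the system is a compact fixed point problem. At $r=0$ its only solution in $\overline{\mathcal O}$ is
$$
\omega=\omega_*,\quad\gamma=\gamma_*,\quad\mu/r^2=2\gamma_*,\quad E=2+\gamma_*+2\gamma_*^2+i\omega_*(1-2\gamma_*),
$$
with all higher harmonics zero. This solution lies in $\mathcal O$, since $\im E>0$ and $(1+2\gamma_*)\re(1/E)>2\gamma_*$. It is nondegenerate: the linearisation is block triangular, $\Delta_k\neq0$ for $k\geq2$, and the $(\omega,\sigma)$ block has determinant $\pm\omega_*(1+2\ep\gamma_*)$.

By the Leray--Schauder continuation principle, the component $\mathcal C$ of this solution in $\overline{\mathcal O}$ meets $\partial\mathcal O$. At a meeting point, Lemma \ref{box} gives $M=B$ and $\max\phi>B$. The first part of (\ref{brp}) follows from (\ref{gt}) and $\sigma<\pi$. Finally, (\ref{mu2}) and (b) give $\mu\leq0.65r$ and $\max\phi-1\leq\mu+3.18r$. Also $r\leq1+\mu-\min\phi$, since $r$ is the mean of $(\phi-\min\phi)\cos\omega t$. These inequalities give the second part.
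\end{proof}

\section{Comparison of periodic profiles and the convergence of semi-wavefronts}

Let $\phi$ and $\bar\phi$ be nonconstant positive periodic solutions of (\ref{pr}), with the same $\ep$, delays $\tau$ and $\bar\tau$, and minimal periods $\Pi$ and $\bar\Pi$. We say that $\bar\phi$ \emph{dominates} $\phi$ if $|v(t)|\leq|\bar v(\bar t)|$ whenever $u(t)=\bar u(\bar t)$ and $v(t)\bar v(\bar t)>0$.

\begin{lemma}\label{nest}
If $\max\bar\phi>\max\phi$, then $\bar\phi$ dominates $\phi$.
\end{lemma}

\begin{proof}
The analytic functions $d_\theta(t)=u(t)-\bar u(t+\theta)$ satisfy
$$
\ep d_\theta''-\big(1-\ep(v(t)+\bar v(t+\theta))\big)d_\theta'=\phi(t-\tau)-\bar\phi(t+\theta-\bar\tau).
$$
The right side has the sign of $d_{\theta+\tau-\bar\tau}(t-\tau)$. It is not identically zero, so $d_\theta$ is nonconstant.

Let $n(\theta,I)$ be the number of sign changes of $d_\theta$ in an interval $I$. Let $x(\theta,I)$ be the number of its positive local minima and negative local maxima in $I$. Then $d_\theta'$ changes sign at least $n-1+x$ times in $I$. Rolle's theorem, applied with an integrating factor, gives
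$$
n(\theta+\tau-\bar\tau,I-\tau)\geq n(\theta,I)+x(\theta,I)-2.
$$
Take $|I|=j\Pi$ and integrate over $\theta\in[0,\bar\Pi]$. The integrals of $n$ are finite by analyticity and compactness. They are equal, because $d_\theta(t+\Pi)=d_{\theta+\Pi}(t)$. By the same identity, $\int x\,d\theta$ is proportional to $j$, yet it is at most $2\bar\Pi$. So it vanishes. Strict extrema persist under small changes of $\theta$, hence $x\equiv0$.

Now regard the speeds $v$ and $\bar v$ on the increasing arcs as functions of the level. Just below $\max u$ we have $v<\bar v$. If $v>\bar v$ at some common level, then $v-\bar v$ changes sign at an interior level. Aligning the two solutions at that level produces a function $d_\theta$ with a strict local extremum of value $0$. Since $\bar v\neq0$ there, a small change of $\theta$ gives $x>0$, a contradiction. The decreasing arcs are treated in the same way.
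\end{proof}

\begin{lemma}\label{touch}
Let $(\bar\phi,\bar\omega,\bar\tau)\in\mathcal C$ be nonconstant, and let $\tau\leq\tau_*$. If $\bar\phi$ dominates $\phi$, then $\max\bar\phi\neq\max\phi$.
\end{lemma}

\begin{proof}
Suppose that $u$ and $\bar u$ have the same maximum $U$, attained at $t=0$. Let $-L_-$ and $L_+$ be the adjacent minimum points of $\bar u$. Put $V=-\min\bar u$ and $\delta=\bar\tau-\tau>0$. By domination, $u\geq\bar u$ on $[-L_-,L_+]$.

We claim that $L_-\geq\tau$. Otherwise $t_0:=\bar\tau-L_-\in(0,L_+)$, so $\bar v(t_0)<0$. As $F_\ep(x)\leq e^{-x}$ on $[0,2]$, (\ref{ric}) gives $\bar v\leq V$. Hence
$$
\bar\phi(t_0+s-\bar\tau)\leq e^{-V(1-s)}\leq1-(1-e^{-V})(1-s),\quad0\leq s\leq1.
$$
Integrating $\ep\bar v'\leq\bar v+\bar\phi(\cdot-\bar\tau)-1$, we get
$$
-\bar v(t_0+1)\geq(1-\ep)e^{1/\ep}(1-e^{-V})\geq40(1-\min\bar\phi).
$$
But (\ref{ric}) also gives $-\bar v\leq\max\bar\phi-1$. This contradicts (\ref{brp}).

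Next we claim that $\delta<L_+$. By (\ref{ric}) and the first claim, $\bar u(-\tau)\leq u(-\tau)\leq0$. Likewise $\bar u(L_+-\bar\tau)\geq0$. This last inequality is strict, since otherwise $\bar v'(L_+)=0\neq\bar v''(L_+)$ and $\bar v$ would not change sign at $L_+$. As $\bar\tau<\bar\Pi$, the point $L_+-\bar\tau$ lies in $(-L_-,L_+)$, where $\bar u$ is positive only to the right of $-\tau$. So $L_+-\bar\tau>-\tau$, as claimed.

Let $t_1$ be the first zero of $u-\bar u$ in $[L_+,\bar\Pi]$. Then $u\geq\bar u$ on $[-\tau,t_1]$. The function $y(t)=v(t)-\bar v(t+\delta)$ satisfies $y(0)>0$ and
$$
\ep y'-\big(1-\ep(v(t)+\bar v(t+\delta))\big)y=\phi(t-\tau)-\bar\phi(t-\tau)\geq0,\quad0\leq t\leq t_1.
$$
Thus $y>0$, and $u(t)>\bar u(t+\delta)$ on $[0,t_1]$. If $t_1+\delta\leq\bar\Pi$, this gives $\bar u(t_1)>\bar u(t_1+\delta)$, although $\bar u$ increases on $[L_+,\bar\Pi]$. If $t_1+\delta>\bar\Pi$, it gives $u(\bar\Pi-\delta)>U$. Both are impossible.
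\end{proof}

It remains to assemble the proofs of Theorems \ref{per} and \ref{main}. Suppose that $\phi$ is a nonconstant positive periodic solution of (\ref{pr}) with $3/2\leq\tau\leq\tau_*$. By Corollary \ref{apr}, $1<\max\phi<B$. By Proposition \ref{br}, the triples in $\mathcal C$ with $\max\bar\phi>\max\phi$ form a nonempty, open, proper subset of the connected set $\mathcal C$. This subset therefore has a boundary point $\bar\phi$, and $\max\bar\phi=\max\phi$. By Lemma \ref{nest} and passage to the limit, $\bar\phi$ dominates $\phi$. This contradicts Lemma \ref{touch} and proves Theorem \ref{per}.

By \cite{DN}, the semi-wavefront is therefore a front whenever $c\geq2$ and $3/2\leq\tau\leq\tau_*$. The case $\tau\leq3/2$ is \cite[Theorem 1.1]{HT2}, and the necessity of the conditions was proved in \cite{HT1}. This proves Theorem \ref{main}. \qed

\end{document}
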